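\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\LG}{\mathcal{L}^1_G(\Omega)}
\newcommand{\MG}{(M^2_G(0,1))^d}
\newcommand{\bLip}{C_{b,Lip}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\tg}{\tilde\gamma}

\title{A finite-dimensional proof of the variational representation
for $G$-Brownian functionals}
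\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Osuka and Gao,
\[
 \log\E\big[e^{f(B)}\big]
 =\sup_h\E\left[f\Big(B+\int_0^{\cdot}d\qv{B}_s\,h_s\Big)
 -\frac12\int_0^1h_s\cdot(d\qv{B}_s\,h_s)\right],
\]
where $B$ is a $d$-dimensional $G$-Brownian motion and $f$ is any bounded
element of the domain of the $G$-expectation $\E$. On a time grid, each of the
two inequalities comes from a triangular change of variables in a Gaussian
integral. We use no regularity theory for the $G$-heat equation, no Girsanov
theorem, no It\^o formula and no martingale representation. A small addition to
the argument removes the nondegeneracy assumption.
\end{abstract}

\noindent\textbf{Keywords}: $G$-Brownian motion, variational representation,
triangular map, Talagrand's inequality

\section{Introduction}

Peng's $G$-Brownian motion \cite{Peng} models a Brownian particle whose
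covariance is only known to lie in a given set. It is the coordinate process $B$
of path space under a sublinear expectation $\E$, the $G$-expectation. Denis, Hu
and Peng \cite{DHP} identified $\E$ with a supremum of ordinary expectations,
taken under the laws of It\^o integrals $\int_0^\cdot\theta_s\,dW_s$ with
varying volatility $\theta$.

Our subject is the identity
\begin{equation}\label{eq:main}
 \log\E\big[e^{f(B)}\big]
 =\sup_{h\in\MG}\E\left[f\Big(B+\int_0^{\cdot}d\qv{B}_s\,h_s\Big)
 -\frac12\int_0^1h_s\cdot(d\qv{B}_s\,h_s)\right],
\end{equation}
which Osuka \cite{Osuka} and Gao \cite{Gao} proved for nondegenerate
$G$-Brownian motion and bounded $f$ in the domain of $\E$. Both applied it to
large deviations. For ordinary Brownian motion it is the formula of Bou\'e and
Dupuis \cite{BD}; see also Borell \cite{Borell} and Lehec \cite{Lehec}.

The proofs in \cite{Osuka,Gao} obtain the lower bound on $\log\E[e^f]$ from
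Girsanov's formula for $G$-Brownian motion. For the upper bound, both apply the
$G$-It\^o formula to the logarithm of a solution of the $G$-heat equation, which
requires Krylov's interior regularity estimate. Osuka then passes through a
formula of Clark--Ocone type, while Gao solves a stochastic differential
equation driven by $B$. More recently, Criens and Fuchs \cite{CF} obtained a
variational formula for controlled path-dependent diffusions in a relaxed
formulation. Their proof uses path-dependent PDEs and a comparison principle for
convex expectations from \cite{CK}.

We work instead with step volatilities, so that everything becomes a function of
finitely many Gaussian increments. A drift is then a \emph{predictable} shift of
these increments: the $k$-th one is moved by a function of the earlier ones.
Such a shift preserves Lebesgue measure, and Jensen's inequality gives the lower
bound. The increasing triangular map onto the Gibbs measure gives the opposite
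inequality, but with a shift that also depends on the current increment. We
replace this shift by its conditional expectation given the past. The discarded
part moves the path by a small martingale, and dropping it saves quadratic cost.
The net loss is at most a constant times the mesh, which proves the upper bound.
Finally, the lower bound itself supplies the estimate needed to pass from
cylinder functions to general $f$.

The triangular map is due to Knothe \cite{Knothe} and Rosenblatt
\cite{Rosenblatt}. Lemma~\ref{lem:tal} below and its proof are Talagrand's
\cite{Talagrand}, written for a Gibbs measure. The adapted nature of that proof
is emphasized in \cite{BBLZ}, and Lassalle \cite{Lassalle} relates entropy to
causal transport in continuous time. Our lower bound is a discrete version of
the Girsanov argument in \cite{BD,Osuka,Gao}. The use of an entropy bound to
approximate $f$ also comes from these papers, and the passage through compact
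sets follows \cite[Section~5]{Osuka}. What appears to be new is the derivation
of \eqref{eq:main} from Talagrand's lemma by predictable projection. From the
theory of $G$-expectation we need only the results of \cite{DHP} recalled below
and the construction of the integrals in \eqref{eq:main}, both of which are also
used in \cite{Osuka,Gao}. The classical Bou\'e--Dupuis formula is not assumed.

Section~\ref{s:pre} fixes the setting and describes the discretization.
Section~\ref{s:main} states and proves the representation, including the fact
that its right-hand side is well defined. Section~\ref{s:deg}, which is not
needed for that proof, treats the degenerate case.

We write $E_Q$ for the expectation under a probability measure $Q$,
$\lip(f)$ for the Lipschitz constant of $f$, and $\gamma^*$ for the transpose of
a matrix $\gamma$.

\section{$G$-Brownian motion and its discretization}\label{s:pre}

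\subsection{$G$-expectation and the related integrals}

Let $\Omega$ be the space of continuous paths $\omega:[0,1]\to\R^d$ with
$\omega_0=0$, under the uniform distance, and let $B$ be the coordinate process.
Fix a nonempty compact set $\Theta\subset\R^{d\times d}$. Let $\sigma_0$ and
$\sigma_1$ be the smallest and the largest singular value of the matrices in
$\Theta$. Let $\bLip(\Omega_t)$ consist of the bounded Lipschitz functions of
finitely many $B_s$, $s\le t$. We denote by $\E$ the $G$-expectation associated
with $G(A)=\frac12\sup_{\gamma\in\Theta}\mathrm{tr}[A\gamma\gamma^*]$, and by
$\mathcal L^p_G(\Omega_t)$ the completion of $\bLip(\Omega_t)$ under
$\E[|\cdot|^p]^{1/p}$. The index $t=1$ is omitted.

Let $W$ be a standard $d$-dimensional Brownian motion under a probability
measure $P$, with expectation $E$. Let $\calA$ be the set of $\Theta$-valued
processes that are progressively measurable for the augmented filtration of $W$.
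For $\theta\in\calA$, let $P_\theta$ be the law of
$\int_0^\cdot\theta_s\,dW_s$. Denote by $\calP$ the weak closure of
$\{P_\theta:\theta\in\calA\}$, and put $\hE[X]=\sup_{Q\in\calP}E_Q[X]$. A Borel
set is \emph{polar} if it is null for every $Q\in\calP$, and ``q.s.'' means
outside a polar set.

\begin{thm}[{\cite[Proposition 50 and Theorems 31, 52, 54]{DHP}}]\label{thm:DHP}
The set $\calP$ is weakly compact, and the following hold.
\begin{enumerate}
\item[\rm(i)] $\LG$ is the closure of $\bLip(\Omega)$, for the norm
$\hE[|\cdot|]$, among Borel functions modulo q.s.\ equality. For $X\in\LG$,
\[
 \E[X]=\hE[X]=\sup_{\theta\in\calA}E_{P_\theta}[X].
\]
\item[\rm(ii)] If uniformly bounded continuous functions $X_l$ decrease to $X$,
then $\hE[X_l]\downarrow\hE[X]$.
\end{enumerate}
\end{thm}

The space $M^2_G(0,1)$ is the completion, under
$(\int_0^1\E[|h_t|^2]\,dt)^{1/2}$, of the step processes
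$\sum_k\eta_k\one_{[t_{k-1},t_k)}$ with
$\eta_k\in\mathcal L^2_G(\Omega_{t_{k-1}})$. Hence the set $\calS$ of
$\R^d$-valued step processes with $\eta_k\in(\bLip(\Omega_{t_{k-1}}))^d$ is
dense in $\MG$. For $h\in\MG$ we put
\[
 T^h_t=B_t+\int_0^td\qv{B}_s\,h_s,\qquad
 H(h)=\frac12\int_0^1h_s\cdot(d\qv{B}_s\,h_s).
\]
The following facts belong to the construction of $\qv{B}$ and of these
integrals (see \cite[Chapter III]{Peng} and \cite{DHP}).
\begin{enumerate}
\item[(a)] $T^h$ has continuous paths, so it is a Borel map $\Omega\to\Omega$
defined up to a polar set. Also $H(h)\ge0$ q.s.
\item[(b)] The coordinates of $T^h_t$, and $H(h)$, belong to $\LG$ and depend
continuously on $h$. Hence the same is true of $f(T^h)$ for $f\in\bLip(\Omega)$.
\item[(c)] Under $P_\theta$, the process $\qv{B}$ is the usual quadratic
variation. Thus $(B,\qv{B})$ has the law of
$(\int_0^\cdot\theta_s\,dW_s,\int_0^\cdot\theta_s\theta_s^*\,ds)$.
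\end{enumerate}

\subsection{Reduction to Gaussian integrals}

For a partition $\pi:0=t_0<\dots<t_n=1$, put
\[
 \Delta_k=t_k-t_{k-1},\qquad |\pi|=\max_k\Delta_k,\qquad
 \xi_k=(W_{t_k}-W_{t_{k-1}})/\sqrt{\Delta_k}.
\]
Then $\xi=(\xi_1,\dots,\xi_n)$ is a standard Gaussian vector in $(\R^d)^n$. A
Borel map $a=(a_1,\dots,a_n)$ on $(\R^d)^n$ is \emph{adapted} if each $a_k(x)$
depends only on $x_1,\dots,x_k$. It is \emph{predictable} if each $a_k(x)$
depends only on $x_1,\dots,x_{k-1}$.

We call $\theta\in\calA$ \emph{elementary} if, for some $\pi$, we have
$\theta_t=\gamma_k(\xi)$ on $[t_{k-1},t_k)$, where
$\gamma:(\R^d)^n\to\Theta^n$ is predictable and takes finitely many values. Such
a $\theta$ has the same form on every refinement of $\pi$.

\begin{lem}\label{lem:elem}
For $X\in\LG$, we have $\E[X]=\sup\{E_{P_\theta}[X]:\theta\text{ elementary}\}$.
\end{lem}

\begin{proof}
Both sides are $1$-Lipschitz in $X$, so we may take $X\in\bLip(\Omega)$. By
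It\^o's isometry, $E_{P_\theta}[X]$ is then continuous in
$\theta\in L^2(dt\otimes P)$. Any $\theta\in\calA$ is an $L^2$-limit of adapted
step processes. By martingale convergence, the value on each step $[s,t)$ can be
taken to be a Borel function of finitely many $W_r$, $r\le s$. Replace each
value by a nearest point of a finite $\ve$-net of $\Theta$. This turns a
pointwise error $e$ into at most $2e+\ve$, and the resulting process is
elementary.
\end{proof}

For $\gamma\in\Theta^n$ and $x\in(\R^d)^n$, define $\gamma\bullet x\in(\R^d)^n$
by
\[
 (\gamma\bullet x)_k=\sum_{j\le k}\sqrt{\Delta_j}\,\gamma_jx_j .
\]
For elementary $\theta$, the values of $\int_0^\cdot\theta_s\,dW_s$ at
$t_1,\dots,t_n$ are $\gamma(\xi)\bullet\xi$.

Let $f\in\bLip(\Omega)$, let $h\in\calS$, and let $\theta$ be elementary. On a
common partition $\pi$ we can write
\[
 f=\vp(B_{t_1},\dots,B_{t_n}),\qquad
 h_t=\psi_k(B_{t_1},\dots,B_{t_n})\quad(t_{k-1}\le t<t_k),
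\]
where $\psi$ is bounded, Lipschitz and predictable. Whatever the partition,
$\vp$ is $\lip(f)$-Lipschitz for the norm $\max_k|x_k|$. Define a bounded
predictable map $v$ by
\begin{equation}\label{eq:v}
 v_k(x)=\sqrt{\Delta_k}\,\gamma_k(x)^*\,\psi_k\big(\gamma(x)\bullet x\big).
\end{equation}
By (c), the $k$-th step contributes the drift
$\Delta_k\gamma_k\gamma_k^*\psi_k=\sqrt{\Delta_k}\,\gamma_kv_k$ to $T^h$ and the
cost $\frac12|v_k|^2$ to $H(h)$. Therefore
\begin{align}
 E_{P_\theta}\big[e^f\big]&=E\big[e^{\vp(\gamma(\xi)\bullet\xi)}\big],
 \label{eq:left}\\
 E_{P_\theta}\big[f(T^h)-H(h)\big]&=J(\gamma,v)
 :=E\Big[\vp\big(\gamma(\xi)\bullet(\xi+v(\xi))\big)-\tfrac12|v(\xi)|^2\Big].
 \label{eq:right}
\end{align}
We use the notation $J(\gamma,v)$ for any predictable $v$.

\section{The variational representation}\label{s:main}

\begin{thm}[Osuka \cite{Osuka}, Gao \cite{Gao}]\label{thm:main}
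Assume $\sigma_0>0$, and let $f\in\LG$ be q.s.\ bounded. Then $f(T^h)$ is a
well-defined element of $\LG$ for every $h\in\MG$, and
\[
 \log\E\big[e^f\big]=\sup_{h\in\MG}\E\big[f(T^h)-H(h)\big].
\]
The supremum may be restricted to $h\in\calS$.
\end{thm}

We begin with the lower bound, because the first assertion follows from it.

\subsection{Proof of the lower bound}

\begin{prop}\label{prop:low}
For every bounded Borel function $f$ on $\Omega$, every $h\in\MG$ and every
$Q\in\calP$,
\begin{equation}\label{eq:low}
 E_Q\big[f(T^h)-H(h)\big]\le\log\hE\big[e^f\big].
\end{equation}
\end{prop}

\begin{proof}
First let $f\in\bLip(\Omega)$. We show that
$\E[f(T^h)-H(h)]\le\log\E[e^f]$. By (b) we may take $h\in\calS$. By
Lemma~\ref{lem:elem} it is then enough to bound $J(\gamma,v)$ in
\eqref{eq:right}.

Put $S(x)=x+v(x)$. As $v$ is predictable, the equations $S_k(x)=z_k$ can be
solved successively, so $S$ is a bijection with an adapted inverse. Integrating
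in $x_n,x_{n-1},\dots,x_1$ in turn shows that $S$ preserves Lebesgue measure.
The map $\tg=\gamma\circ S^{-1}$ is predictable, so it defines an elementary
volatility. Let $F(z)=\vp(\tg(z)\bullet z)$, and note that
$F(S(x))=\vp(\gamma(x)\bullet(x+v(x)))$. By \eqref{eq:left}, the substitution
$z=S(x)$ and Jensen's inequality,
\[
 \E\big[e^f\big]\ge E\big[e^{F(\xi)}\big]
 =E\Big[e^{F(S(\xi))-v(\xi)\cdot\xi-\frac12|v(\xi)|^2}\Big]
 \ge e^{J(\gamma,v)},
\]
since $E[v_k(\xi)\cdot\xi_k]=0$ for each $k$.

Now let $f$ be bounded and Borel. Adding a constant, we assume $f\ge0$. By
Lusin's theorem there is a compact set $K\subset\Omega$ on which $f$ is
continuous, with $Q(T^h\notin K)$ as small as we like. The functions
\[
 g_l(\omega)=\max_{a\in K}\Big(f(a)
 -l\max_{0\le j\le2^l}|\omega_{j2^{-l}}-a_{j2^{-l}}|\Big)^+
\]
belong to $\bLip(\Omega)$, decrease with $l$, and dominate $f\one_K$. Their
limit is $f\one_K$. Indeed, if $\lim_lg_l(\omega)>0$, a subsequence of
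maximizers converges in $K$ to a path that agrees with $\omega$ at all dyadic
times, whence $\omega\in K$ and $\lim_lg_l(\omega)\le f(\omega)$. The first part
and Theorem~\ref{thm:DHP}(ii) give
\[
 E_Q\big[(f\one_K)(T^h)-H(h)\big]\le\lim_{l\to\infty}\log\E\big[e^{g_l}\big]
 =\log\hE\big[e^{f\one_K}\big]\le\log\hE\big[e^f\big].
\]
Letting $Q(T^h\notin K)\to0$ proves \eqref{eq:low}.
\end{proof}

\subsection{Well-definedness of the right-hand side}

Let $g$ be bounded and Borel, and let $\lambda>0$. Applying \eqref{eq:low} to
$\lambda|g|$ gives
\begin{equation}\label{eq:ent}
 E_Q\big[|g(T^h)|\big]\le
 \frac1\lambda\Big(E_Q[H(h)]+\log\hE\big[e^{\lambda|g|}\big]\Big),
 \qquad Q\in\calP.
\end{equation}
Take $g=\one_A$ with $A$ polar, and let $\lambda\to\infty$. We find that
$T^h\notin A$ q.s. Thus for $f\in\LG$ the composition $f(T^h)$ does not depend,
up to q.s.\ equality, on the representative of $f$.

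For $f$ as in Theorem~\ref{thm:main}, choose a representative and a constant $b$
with $|f|\le b$ everywhere. By truncation, there are $f_l\in\bLip(\Omega)$ with
$|f_l|\le b$ and $\E[|f-f_l|]\to0$. The exponential is Lipschitz on bounded
sets, so $e^f\in\LG$ and
\begin{equation}\label{eq:fl}
 \E\big[e^{f_l}\big]\to\E\big[e^f\big],\qquad
 \hE\big[e^{\lambda|f-f_l|}\big]\to1\quad\text{for each }\lambda>0.
\end{equation}
Now \eqref{eq:ent} yields
\[
 \limsup_{l\to\infty}\hE\big[|f(T^h)-f_l(T^h)|\big]\le\E[H(h)]/\lambda
 \quad\text{for each }\lambda>0.
\]
Hence $f(T^h)=\lim_lf_l(T^h)$ belongs to $\LG$. Taking the supremum over $Q$ in
\eqref{eq:low}, we obtain
\begin{equation}\label{eq:lowG}
 \E\big[f(T^h)-H(h)\big]\le\log\E\big[e^f\big],\qquad h\in\MG.
\end{equation}

\subsection{Proof of the upper bound}

Put $R(f)=\sup_{h\in\calS}\E[f(T^h)-H(h)]$. In view of \eqref{eq:lowG}, it
remains to prove that $\log\E[e^f]\le R(f)$.

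\begin{lem}[Talagrand \cite{Talagrand}]\label{lem:tal}
Let $\xi$ be a standard Gaussian vector in $\R^N$, and let $F:\R^N\to\R$ be
bounded and Borel. There is a Borel map $y:\R^N\to\R^N$, with $y_i(x)$ depending
only on $x_1,\dots,x_i$, such that
\[
 \log E\big[e^{F(\xi)}\big]\le E\Big[F(\xi+y(\xi))-\tfrac12|y(\xi)|^2\Big].
\]
In particular, $E[|y(\xi)|^2]<\infty$.
\end{lem}

\begin{proof}
Let $N=1$, and normalize $F$ so that $E[e^{F(\xi)}]=1$. With $p$ the standard
normal density, define $S(x)=x+y(x)$ by
\begin{equation}\label{eq:S}
 \int_{-\infty}^{S(x)}e^{F(z)}p(z)\,dz=\int_{-\infty}^xp(z)\,dz .
\end{equation}
Both primitives are locally bi-Lipschitz, hence so is $S$, and
$e^{F(S)}p(S)S'=p$ almost everywhere. Taking logarithms and using
$\log(1+y')\le y'$, we get
\[
 0=F(S)-\tfrac12y^2-xy+\log(1+y')\le F(S)-\tfrac12y^2+(yp)'/p
 \quad\text{a.e.}
\]
Since $S(\xi)$ has density $e^Fp$, the variable $y(\xi)$ is square integrable.
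In particular $yp$ is Lebesgue integrable, so $|(yp)(r)|+|(yp)(-r)|\to0$ along
some sequence $r\to\infty$. Multiply the last inequality by $p$, integrate over
$[-r,r]$, and pass to the limit along this sequence.

For $N>1$, write $x=(\bar x,x_N)$. Let $\bar y$ be given by the induction
hypothesis for $\bar F(\bar x)=\log E[e^{F(\bar x,\xi_N)}]$. For each $\bar x$,
let $y_N(\bar x,\cdot)$ be given by the case $N=1$ for the function
$F(\bar x+\bar y(\bar x),\cdot)$. Formula \eqref{eq:S} shows that $y_N$ is
jointly Borel. Put $y=(\bar y,y_N)$. Then
\[
 \log E\big[e^{F(\xi)}\big]
 \le E\Big[\bar F(\bar\xi+\bar y(\bar\xi))-\tfrac12|\bar y(\bar\xi)|^2\Big]
 \le E\Big[F(\xi+y(\xi))-\tfrac12|y(\xi)|^2\Big].\qedhere
\]
\end{proof}

\begin{prop}\label{prop:up}
For $f\in\bLip(\Omega)$, we have $\log\E[e^f]\le R(f)$.
\end{prop}

\begin{proof}
Fix an elementary $\theta$, and write $\theta$ and $f$ on a common partition
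$\pi$ by means of $\gamma$ and $\vp$. Maps on $(\R^d)^n$ are evaluated at $\xi$
unless another argument is shown.

\emph{Step 1: a predictable shift.}
Apply Lemma~\ref{lem:tal} with $N=nd$ to $F(x)=\vp(\gamma(x)\bullet x)$,
ordering the coordinates block by block. The resulting map $y$ is adapted, so
$\tg(x)=\gamma(x+y(x))$ is predictable. By \eqref{eq:left},
\[
 \log E_{P_\theta}\big[e^f\big]
 \le E\Big[\vp\big(\tg\bullet(\xi+y)\big)-\tfrac12|y|^2\Big].
\]
Put $v_k=E[y_k\mid\xi_1,\dots,\xi_{k-1}]$ and $s^2=E[|y-v|^2]$. Then $v$ is
predictable and $E[|y|^2]=E[|v|^2]+s^2$. Moreover, $\tg\bullet(y-v)$ is a
martingale in $k$, so Doob's $L^2$ inequality gives
\[
 E\Big[\max_k\big|(\tg\bullet(y-v))_k\big|\Big]\le2\sigma_1\sqrt{|\pi|}\,s .
\]
Consequently,
\begin{equation}\label{eq:rate}
\begin{aligned}
 \log E_{P_\theta}\big[e^f\big]
 &\le J(\tg,v)+2\sigma_1\lip(f)\sqrt{|\pi|}\,s-\tfrac12s^2\\
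 &\le J(\tg,v)+2\sigma_1^2\,\lip(f)^2\,|\pi| .
\end{aligned}
\end{equation}

\emph{Step 2: $J(\tg,v)\le R(f)$.}
Let $M=\tg\bullet\xi$ and $M_0=0$. Since $\sigma_0>0$,
\[
 \xi_k=\big(\sqrt{\Delta_k}\,\tg_k\big)^{-1}(M_k-M_{k-1}).
\]
By induction, $\xi_1,\dots,\xi_k$ are Borel functions of $M_1,\dots,M_k$. Hence
$u_k=(\sqrt{\Delta_k}\,\tg_k^*)^{-1}v_k$ is a square integrable function of
$M_1,\dots,M_{k-1}$. It is therefore an $L^2(P)$-limit of bounded Lipschitz
functions $\psi^l_k$ of these variables. Each $\psi^l$ defines an element of
$\calS$. Let $v^l$ be the shift that \eqref{eq:v} associates with $\tg$ and
$\psi^l$. By \eqref{eq:right} we have $J(\tg,v^l)\le R(f)$. As $v^l\to v$ in
$L^2(P)$, it follows that $J(\tg,v)\le R(f)$.

Combine Step 2 with \eqref{eq:rate}, and refine $\pi$ while keeping $\theta$
fixed. This gives $\log E_{P_\theta}[e^f]\le R(f)$, and Lemma~\ref{lem:elem}
finishes the proof.
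\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $f$, $b$ and $f_l$ be as in \eqref{eq:fl}. By Proposition~\ref{prop:up},
there are $h^l\in\calS$ and $Q_l\in\calP$ with
\[
 E_{Q_l}\big[f_l(T^{h^l})-H(h^l)\big]\ge\log\E\big[e^{f_l}\big]-1/l .
\]
Since $|f_l|\le b$, this forces $E_{Q_l}[H(h^l)]\le2b+1$. By \eqref{eq:ent} with
$g=f-f_l$,
\[
 R(f)\ge E_{Q_l}\big[f(T^{h^l})-H(h^l)\big]
 \ge\log\E\big[e^{f_l}\big]-\frac1l
 -\frac{2b+1+\log\hE[e^{\lambda|f-f_l|}]}{\lambda}.
\]
Let $l\to\infty$, using \eqref{eq:fl}, and then $\lambda\to\infty$. We obtain
$R(f)\ge\log\E[e^f]$.
\end{proof}

\begin{rem}
We have defined polar sets through $\calP$, as in \cite{DHP,Gao}. In
\cite{Osuka} they are identified with the sets that are null for every
$P_\theta$. We avoid this identification because it can fail. For $d=1$ and
$\Theta=\{1,2\}$, the set $\{\qv{B}_t=2t\text{ for all }t\}$ is null for every
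$P_\theta$, but it carries the law of $\sqrt2\,W$, which lies in $\calP$. The
choice does not affect Theorem~\ref{thm:main}. The completion $\LG$ and its
bounded elements are defined by $\E$ alone, and $f(T^h)$ is the limit of
$f_l(T^h)$ both here and in \cite{Osuka}.
\end{rem}

\section{The degenerate case}\label{s:deg}

The assumption $\sigma_0>0$ entered only in Step 2 of the proof of
Proposition~\ref{prop:up}, where we recovered $\xi$ from $M$. When $\sigma_0=0$,
we can instead freeze the part of the noise that $M$ does not see.

\begin{prop}
Theorem~\ref{thm:main} also holds when $\sigma_0=0$.
\end{prop}

\begin{proof}
Let $\gamma$ define an elementary volatility, and let $v$ be predictable with
$E[|v(\xi)|^2]<\infty$. We have to show that $J(\gamma,v)\le R(f)$ for
$f\in\bLip(\Omega)$. Write $A^\dagger$ for the Moore--Penrose inverse of $A$.
Then $\Pi_k=\gamma_k^\dagger\gamma_k$ is the orthogonal projection onto the
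range of $\gamma_k^*$. For $z\in(\R^d)^n$, define $\eta=\eta(\xi,z)$ recursively
by
\[
 \eta_k=\Pi_k(\eta)\,\xi_k+(I-\Pi_k(\eta))\,z_k .
\]
The maps $\gamma^z=\gamma(\eta(\cdot,z))$ and $v^z=v(\eta(\cdot,z))$ are
predictable, and $\gamma_k(\eta)\eta_k=\gamma_k(\eta)\xi_k$. If $z$ is an
independent copy of $\xi$, then $\eta_k$ is standard Gaussian conditionally on
$(\xi_j,z_j)_{j<k}$, so $\eta$ has the law of $\xi$. Hence $J(\gamma,v)$ is the
Gaussian average of $J(\gamma^z,v^z)$ over $z$. Fix $z$ with
$J(\gamma^z,v^z)\ge J(\gamma,v)$. Then $v^z(\xi)$ is square integrable.

Let $M=\gamma^z\bullet\xi$. Since
$\Pi_k(\eta)\xi_k=(\sqrt{\Delta_k}\,\gamma^z_k)^\dagger(M_k-M_{k-1})$, the
variables $\eta_1,\dots,\eta_k$ are Borel functions of $M_1,\dots,M_k$. Thus
$u_k=(\sqrt{\Delta_k}\,(\gamma^z_k)^*)^\dagger v^z_k$ is a function of
$M_1,\dots,M_{k-1}$. It is square integrable because $\gamma$ takes finitely
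many values. Put
\[
 w_k=\sqrt{\Delta_k}\,(\gamma^z_k)^*u_k=\Pi_k(\eta)\,v^z_k .
\]
Approximating $u_k$ as in Step 2 gives $J(\gamma^z,w)\le R(f)$. Finally,
$\gamma^z_kw_k=\gamma^z_kv^z_k$ and $|w_k|\le|v^z_k|$, so
$J(\gamma,v)\le J(\gamma^z,v^z)\le J(\gamma^z,w)\le R(f)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBLZ}
J.~Backhoff-Veraguas, M.~Beiglb\"ock, Y.~Lin and A.~Zalashko,
Causal transport in discrete time and applications,
SIAM J. Optim. 27 (2017), 2528--2562.

\bibitem{Borell}
C.~Borell, Diffusion equations and geometric inequalities,
Potential Anal. 12 (2000), 49--71.

\bibitem{BD}
M.~Bou\'e and P.~Dupuis,
A variational representation for certain functionals of Brownian motion,
Ann. Probab. 26 (1998), 1641--1659.

\bibitem{CF}
D.~Criens and F.~Fuchs,
Risk-sensitive exit-time control for stochastic differential equations with
path-dependent coefficients, arXiv:2607.18192 (2026).

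\bibitem{CK}
D.~Criens and M.~Kupper,
Representation theorems for convex expectations and semigroups on path space,
arXiv:2503.10572 (2025).

\bibitem{DHP}
L.~Denis, M.~Hu and S.~Peng,
Function spaces and capacity related to a sublinear expectation: application to
$G$-Brownian motion paths, Potential Anal. 34 (2011), 139--161.

\bibitem{Gao}
F.~Gao, A variational representation and large deviations for functionals of
$G$-Brownian motion, arXiv:1204.4525 (2012).

\bibitem{Knothe}
H.~Knothe, Contributions to the theory of convex bodies,
Michigan Math. J. 4 (1957), 39--52.

\bibitem{Lassalle}
R.~Lassalle, Causal transport plans and their Monge--Kantorovich problems,
Stoch. Anal. Appl. 36 (2018), 452--484.

\bibitem{Lehec}
J.~Lehec, Representation formula for the entropy and functional inequalities,
Ann. Inst. Henri Poincar\'e Probab. Stat. 49 (2013), 885--899.

\bibitem{Osuka}
E.~Osuka, A variational representation for $G$-Brownian functionals,
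arXiv:1204.4077 (2012).

\bibitem{Peng}
S.~Peng, Nonlinear Expectations and Stochastic Calculus under Uncertainty,
arXiv:1002.4546 (2010).

\bibitem{Rosenblatt}
M.~Rosenblatt, Remarks on a multivariate transformation,
Ann. Math. Statist. 23 (1952), 470--472.

\bibitem{Talagrand}
M.~Talagrand, Transportation cost for Gaussian and other product measures,
Geom. Funct. Anal. 6 (1996), 587--600.

\end{thebibliography}

\end{document}
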